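\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\an}{\mathrm{an}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Arbitrary vanishing patterns for analytic local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a single graded module whose second local cohomology is zero, but whose second analytic local cohomology is nonzero in any prescribed set of degrees, according to the complex embedding of the ground field. We also give a normal domain of finite type over $\QQ$ for which vanishing of local cohomology is lost on analytification.
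\end{abstract}

\maketitle

\section*{Introduction}

Brodmann and Hellus \cite{BH} asked whether the graded components of local cohomology are either eventually zero or eventually nonzero. Cutkosky and Herzog \cite{CH} found a periodic counterexample, and further examples appear in \cite{CCHS}. Over finitely generated algebras only countably many vanishing patterns can occur, because all data are defined over a finitely generated field.

Let $I$ be an ideal in a finitely generated $\CC$-algebra, let $Z=V(I)$, and let $N$ be a finitely generated module. Besides $H^i_I(N)$ there is the analytic local cohomology sheaf $\HH^i_Z(N^{\an})$, whose sections may have essential singularities along $Z$. For the structure sheaf of a smooth variety the two vanish together, by Mebkhout's comparison theorem \cite{Me} and the faithful flatness of differential operators of infinite order. Serre's Stein variety which is not affine \cite[Chapter VI]{Ha} shows that cohomology can disappear on analytification. We show that local cohomology can also be created on analytification, with no restriction at all on the resulting pattern (Corollary \ref{patterns}). The base of our example is a $4$-dimensional normal isolated singularity. A second example (Theorem \ref{rational}) concerns the structure sheaf and is defined over $\QQ$.

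Our base ring is a version of the ring of \cite{CH} in which the divisor of order two is replaced by one of infinite order. Bhatt and Ma \cite{BM} used such divisors to obtain local cohomology with nonclosed support, and in Section 3 we follow them in removing unwanted classes by a finite quotient. The analytic mechanisms are classical: small denominators on toroidal groups (Vogt \cite{V}, Kazama \cite{K}), and unipotent monodromy, as in Malgrange's example \cite{Ma}. Our contribution is their transfer to local cohomology and the realization of all patterns by one module.

These results fall short of deciding whether analytification can raise the cohomological \emph{dimension} of a variety (see \cite[Chapter VI]{Ha}). In our examples the third algebraic local cohomology module is nonzero.

\section{A graded module with small denominators}

Let $E$ be an elliptic curve over a field ${\bf k}$ of characteristic zero, with origin $p$. Let $S=E\times E$, with projections $\pi_1,\pi_2$. For $x\in E({\bf k})$ put
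\[
H=\OO_S(3\pi_1^*p+3\pi_2^*p),\qquad P_x=\pi_2^*\OO_E(x-p).
\]
All the bundles $H\otimes P_x$ are very ample. A line bundle of nonzero degree on $E$ has cohomology in just one degree, and a nontrivial line bundle of degree zero has none. The K\"unneth formula therefore gives
\begin{equation}\label{kunneth}
H^1(S,H^k\otimes P_x)=0\quad\text{unless $k=0$ and $x=0$.}
\end{equation}
When ${\bf k}=\CC$, we write $|x|$ for the distance from $x$ to the origin in a flat metric on $E$.

Fix $\alpha,\beta,\gamma\in E({\bf k})$, and let
\[
B_{a,b,n}=H^a\otimes(H\otimes P_\alpha)^b\otimes(H\otimes P_\beta)^n.
\]
Define $R=\bigoplus_{n\ge0}R_n$ and $M=\bigoplus_{n\ge0}M_n$ by
\[
R_n=\bigoplus_{a,b\ge0}H^0(S,B_{a,b,n})\,s^at^b,\qquad
M_n=\bigoplus_{a,b\ge0}H^0(S,B_{a,b,n}\otimes P_\gamma)\,s^at^b.
\]
Let $I\subset R_0$ be the sum of the components with $b>0$. Put $X=\Spec R_0$ and $Z=V(I)$, and let $o\in X$ be the vertex.

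\begin{Theorem}\label{main}
Suppose that $n\beta+\gamma\notin\ZZ\alpha$ for all $n\ge0$.
\begin{enumerate}
\item $R$ is a normal domain of finite type over ${\bf k}$, and $M$ is a finitely generated graded $R$-module. The variety $X$ is normal of dimension $4$ and is smooth outside $o$.
\item $H^2_I(M_n)=0$ for all $n\ge0$.
\item If ${\bf k}=\CC$, the sheaf $\HH^2_Z(M_n^{\an})$ vanishes outside $o$. It is nonzero if and only if
\begin{equation}\label{small}
\liminf_{r\to\infty}\,|n\beta+\gamma-r\alpha|^{1/r}=0,
\end{equation}
and then its stalk at $o$ is infinite dimensional.
\end{enumerate}
\end{Theorem}

\begin{proof}
The bundle $H\otimes(\OO_S\oplus P_\alpha\oplus P_\beta)$ is ample. The ring $R$ is the section ring of $\OO(1)$ on its projectivization, and $M$ is the module of twisted sections of the pullback of $P_\gamma$. The same description applies to $R_0$, with the third summand omitted. This proves (1).

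Let
\[
V=\Spec_S\Sym\bigl(H\oplus(H\otimes P_\alpha)\bigr),
\]
with projection $\rho\colon V\to S$ and fibre coordinates $s,t$. The natural map $V\to X$ is proper, contracts the zero section to $o$, and is an isomorphism elsewhere. As $H\otimes P_\alpha$ is globally generated, this map identifies $U=X\setminus Z$ with the open set $\{t\neq0\}$ of $V$. On $U$ the module $M_n$ defines the line bundle $\mathcal L=\rho^*(B_{0,0,n}\otimes P_\gamma)$.

Fix $n$, and write $L_{a,b}=B_{a,b,n}\otimes P_\gamma$. From now on $(a,b)$ runs over the pairs with $a\ge0$ and $b\in\ZZ$. We have
\[
L_{a,b}\cong H^{a+b+n}\otimes P_{b\alpha+n\beta+\gamma}.
\]
Since $U\to S$ is affine, (\ref{kunneth}) gives
\[
H^2_I(M_n)=H^1(U,\mathcal L)=\bigoplus_{a,b}H^1(S,L_{a,b})=0,
\]
which is (2).

For (3) we work in the analytic category. If $j\colon U\to X$ is the inclusion, then $\HH^2_Z(M_n^{\an})=R^1j_*\mathcal L$. Away from $o$, the set $Z$ is locally defined by one equation, so this sheaf vanishes there. Let $W$ be its stalk at $o$.

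Give $H$ a hermitian metric with translation invariant curvature, and use this curvature as the K\"ahler form of $S$. Give $P_\alpha,P_\beta,P_\gamma$ flat metrics, and give the $L_{a,b}$ the induced metrics. Put
\[
U_\varepsilon=\{|s|<\varepsilon,\ 0<|t|<\varepsilon\},
\]
with projection $\rho_\varepsilon\colon U_\varepsilon\to S$. By the properness of $V\to X$,
\[
W=\varinjlim_{\varepsilon\to0}H^1(U_\varepsilon,\mathcal L).
\]
Over a small ball in $S$, the sets $U_\varepsilon$ are cofinal with products of the ball, a disc and a punctured disc. These products are Stein, so $\varinjlim R^q\rho_{\varepsilon*}\mathcal L=0$ for $q>0$. Cohomology on the compact space $S$ commutes with direct limits. Thus the Leray spectral sequence yields
\[
W=H^1(S,\mathcal G),\qquad \mathcal G=\varinjlim\rho_{\varepsilon*}\mathcal L.
\]

Call a family $(c_{a,b})$ of nonnegative real numbers \emph{admissible} if there is an $\varepsilon>0$ such that
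\[
\sum_{a,b}c_{a,b}\,\sigma^a\tau^b<\infty\quad\text{for all }0<\sigma,\tau<\varepsilon.
\]
Admissibility is preserved by finite sums, and by multiplication by $C^{1+a+|b|}$ for any constant $C\ge1$. Choose holomorphic frames of $H,P_\alpha,P_\beta,P_\gamma$ near a small closed ball. On the ball, the length of the resulting frame of $L_{a,b}$ lies between $C^{-(1+a+|b|)}$ and $C^{1+a+|b|}$ for some $C$. Hence admissibility of $L^2$ norms may be tested either in these frames or with the metrics. By Laurent expansion and the Cauchy estimates, a germ of $\mathcal G$ is a family $(f_{a,b})$ of holomorphic sections of the $L_{a,b}$, defined on a common ball, whose $L^2$ norms are admissible.

Let $\mathcal A^q$ be the sheaf of families $(\omega_{a,b})$ of $L_{a,b}$-valued $(0,q)$-forms for which the $L^2$ norms $\|\omega_{a,b}\|+\|\db\omega_{a,b}\|$ are finite and admissible on some neighborhood of each point. It is a module over the smooth functions, hence a fine sheaf. On a ball, the $\db$-equation for the trivial bundle has a bounded $L^2$ solution operator \cite{Ho}. Applying this one operator to all components, in the frames just chosen, shows that $\mathcal A^\bullet$ is a resolution of $\mathcal G$. As $S$ is compact, we conclude that
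\begin{equation}\label{dolbeault}
W=\frac{\{(\omega_{a,b})\ :\ \db\omega_{a,b}=0,\ (\|\omega_{a,b}\|)\text{ admissible}\}}
{\{(\db f_{a,b})\ :\ (\|f_{a,b}\|+\|\db f_{a,b}\|)\text{ admissible}\}}.
\end{equation}
Here the $\omega_{a,b}$ are $(0,1)$-forms on $S$, the $f_{a,b}$ are sections on $S$, and norms are taken over $S$.

Let $\lambda_{a,b}^2$, with $\lambda_{a,b}\ge0$, be the least eigenvalue of the $\db$-Laplacian on $L_{a,b}$-valued $(0,1)$-forms. It is positive by (\ref{kunneth}). By Hodge theory, every closed $L^2$ form $\omega$ of this type equals $\db f$ for some $f$ with
\begin{equation}\label{hodge}
\|f\|\le\lambda_{a,b}^{-1}\|\omega\|.
\end{equation}

Put $k=a+b+n$. The Bochner--Kodaira--Nakano inequality \cite[Chapter VII]{D} bounds the Laplacian on $L_{a,b}$-valued $(i,q)$-forms from below by $k(i+q-2)$. If $k<0$, apply this with $(i,q)=(0,1)$. If $k>0$, apply it with $(i,q)=(2,1)$, using the flat trivialization of the canonical bundle. We obtain
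\begin{equation}\label{gap}
\lambda_{a,b}\ge1\quad\text{if }a+b+n\neq0.
\end{equation}

The remaining pairs are $(a,b)=(r-n,-r)$ with $r\ge n$. For these, $L_{a,b}$ is the flat unitary bundle $P_{n\beta+\gamma-r\alpha}$. Its $L^2$ sections have an orthonormal basis of exponentials $e_\xi$ with $\db e_\xi=e_\xi\,\xi$. Here $\xi$ runs over the constant $(0,1)$-forms in the lattice coset which represents the bundle in $\Pic^0(S)$. On the product of $e_\xi$ with a constant form, the Laplacian acts by $|\xi|^2$. Thus there is a constant $c>0$, independent of $r$, such that
\begin{equation}\label{flat}
\mu_r:=\lambda_{r-n,-r}=\min_\xi|\xi|=c\,|n\beta+\gamma-r\alpha|.
\end{equation}
Moreover, $L_{r-n,-r}$ has a section $g_r$ with $\|g_r\|=1$ and $\|\db g_r\|=\mu_r$.

Suppose that (\ref{small}) fails. By (\ref{gap}) and (\ref{flat}), we have $\lambda_{a,b}^{-1}\le C^{1+a+|b|}$ for some $C$. Then (\ref{dolbeault}) and (\ref{hodge}) give $W=0$.

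Suppose that (\ref{small}) holds. Choose an infinite set $J$ of integers $r\ge n$ along which $\mu_r^{1/r}\to0$. Put $\omega_{r-n,-r}=\db g_r$ for $r\in J$, and let all other components be zero. This family is closed, and it is admissible because
\[
\sum_{r\in J}\mu_r\sigma^{r-n}\tau^{-r}<\infty\quad\text{for all }\sigma,\tau>0.
\]
Since $H^0(S,L_{r-n,-r})=0$, the only primitive of $\db g_r$ is $g_r$. But $\sum_{r\in J}\sigma^{r-n}\tau^{-r}$ diverges whenever $\tau\le\sigma$. So the family has no admissible primitive, and $W\neq0$. If we divide $J$ into infinitely many disjoint infinite sets, the same argument shows that the corresponding classes are linearly independent.
\end{proof}

The example can be moved to a smooth ambient space. Choose $x_1,x_2,x_3\in H^0(S,H)s$ with no common zero on $S$, and likewise $y_1,y_2,y_3\in H^0(S,H\otimes P_\alpha)t$. They define a finite map $X\to\CC^6$, under which $Z$ is the preimage of the linear subspace $\{y=0\}$. Both kinds of local cohomology commute with finite direct images. Hence (2) and the criterion in (3) hold for the $M_n$ regarded as modules over $\CC[x,y]$, with supports in $(y_1,y_2,y_3)$.

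\section{An example with every vanishing pattern}

We now show that condition (\ref{small}) can be prescribed independently for each $n$. Let $E$ be defined over $\QQ$. We call a point of $E^3(\CC)$ \emph{generic} if it lies on no proper closed subvariety defined over $\QQ$.

\begin{Lemma}\label{dioph}
For every set $\Sigma$ of nonnegative integers there is a generic point $(\alpha,\beta,\gamma)\in E^3(\CC)$ such that, for $n\ge0$, condition {\rm(\ref{small})} holds if and only if $n\in\Sigma$.
\end{Lemma}

\begin{proof}
We choose all three points in a closed subgroup $\RR/\ZZ\subset E(\CC)$. On this subgroup $|x|$ is comparable to the distance $\|x\|$ to the nearest integer.

The sum of $(|r|+|n|)^{-3}$ over $\ZZ^2\setminus\{0\}$ converges. By the Borel--Cantelli lemma, for almost every $(\alpha,\beta)\in(\RR/\ZZ)^2$ there is a $c>0$ with
\begin{equation}\label{bc}
\|r\alpha-n\beta\|\ge c\,(|r|+|n|)^{-3}\quad\text{for all }(r,n)\in\ZZ^2\setminus\{0\}.
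\end{equation}
By Fubini's theorem, an algebraic curve in $E^2$ meets $(\RR/\ZZ)^2$ in a null set. So we may fix $(\alpha,\beta)$ satisfying (\ref{bc}) and lying on no curve defined over $\QQ$. Let $z_1,z_2,\ldots$ be the points of $\RR/\ZZ$ which, as points of $E$, are algebraic over the field of definition of $(\alpha,\beta)$. The triple $(\alpha,\beta,\gamma)$ is generic as soon as $\gamma$ is none of the $z_i$.

We need a quantitative form of the density of $\ZZ\alpha$. Given an integer $Q\ge2$, Dirichlet's theorem provides $1\le q\le Q$ with $\theta=\|q\alpha\|\le1/Q$. By (\ref{bc}), $\theta\ge cQ^{-3}$. For any $r_0$, the points $(r_0+lq)\alpha$ with $0\le l\le1/\theta$ leave no gap longer than $\theta$. Thus every closed interval of length $1/Q$ contains a point $r\alpha$ with
\begin{equation}\label{dense}
r_0\le r\le r_0+Q^4/c.
\end{equation}

Let $n_1,n_2,\ldots$ be a sequence in $\Sigma\cup\{-1\}$ in which every element occurs infinitely often, and such that $|n_i|\le i$. We construct positive integers $r_i$, and write
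\[
x_i=r_i\alpha-n_i\beta,\qquad \eta_i=e^{-r_i^2},\qquad J_i=[x_i-\eta_i,\,x_i+\eta_i].
\]
Start with a large $r_1$. Given $r_i$, choose a half of $J_i$ whose interior does not contain $z_i$. Apply (\ref{dense}) with $Q=\lceil3/\eta_i\rceil$ and $r_0=2r_i$. If $r_1$ is large enough, we find $r_{i+1}$ with
\[
2r_i\le r_{i+1}\le\eta_i^{-5}
\]
such that $x_{i+1}$ lies in the middle third of the chosen half. Since $\eta_{i+1}\le\eta_i^4<\eta_i/3$, we have $J_{i+1}\subset J_i\setminus\{z_i\}$. Let $\gamma$ be the common point of the $J_i$. Then $(\alpha,\beta,\gamma)$ is generic.

If $n\in\Sigma$, then $\|n\beta+\gamma-r_i\alpha\|\le e^{-r_i^2}$ for infinitely many $i$, so (\ref{small}) holds.

Now let $n\ge0$ be outside $\Sigma$, and let $r\ge n$ be large. Take the least $i$ with $r\le\eta_i^{-1/4}$. Then $i$ is large, and
\[
r_i\le\eta_{i-1}^{-5}\le r^{20}.
\]
Put $h=\max(r,r_i)$, so that $h\le\eta_i^{-1/4}$ and $h\le r^{20}$. We have $n\neq n_i$ and $|n_i|\le i\le r_i$. So (\ref{bc}) gives
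\[
\|r\alpha-n\beta-x_i\|\ge c\,(4h)^{-3}\ge c\,4^{-3}\eta_i^{3/4}\ge2\eta_i.
\]
As $\|\gamma-x_i\|\le\eta_i$, it follows that
\[
\|n\beta+\gamma-r\alpha\|\ge\frac c2\,(4r^{20})^{-3}.
\]
Hence (\ref{small}) fails.
\end{proof}

Let $K$ be the function field of $E^3$ over $\QQ$, and let $\alpha,\beta,\gamma\in E(K)$ be the three projections. Let $R$, $M$ and $I$ be the objects of Section 1 over ${\bf k}=K$. The embeddings $K\to\CC$ correspond to the generic points of $E^3(\CC)$, and the construction commutes with extension of the ground field. Theorem \ref{main} and Lemma \ref{dioph} therefore give

\begin{Corollary}\label{patterns}
We have $H^2_I(M_n)=0$ for all $n$. For every set $\Sigma$ of nonnegative integers there is an embedding $K\to\CC$ such that
\[
\HH^2_Z\bigl((M_n\otimes_K\CC)^{\an}\bigr)\neq0\quad\Longleftrightarrow\quad n\in\Sigma.
\]
\end{Corollary}

Any two embeddings of $K$ differ by an automorphism of $\CC$. In particular, the vanishing of analytic local cohomology is not invariant under $\operatorname{Aut}(\CC)$, even for supports in a linear subspace of $\CC^6$.

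\section{An example over the rational numbers}

The preceding example uses transcendental parameters and a module other than the ring. Neither is needed for the loss of vanishing.

\begin{Theorem}\label{rational}
There are a $5$-dimensional normal graded domain $A$ of finite type over $\QQ$ and a homogeneous ideal $J\subset A$ such that
\[
H^2_J(A)=0\qquad\text{and}\qquad \HH^2_{V(J)}(\OO_{Y^{\an}})\neq0,
\]
where $Y=\Spec(A\otimes_\QQ\CC)$.
\end{Theorem}

\begin{proof}
Take ${\bf k}=\QQ$, and let
\[
0\to\OO_E\to F\to\OO_E\to0
\]
be a nonsplit extension. By Atiyah \cite{At}, $\Sym^rF$ is the indecomposable bundle of rank $r+1$ with a filtration by copies of $\OO_E$, and $h^1(E,\Sym^rF)=1$. Hence the surjection $\Sym^rF\to\OO_E$ induces an isomorphism on $H^1$.

Inversion on $E$ acts by $-1$ on $H^1(E,\OO_E)$. It therefore lifts to an automorphism $\iota$ of $F$ which is $-1$ on the subbundle and $+1$ on the quotient. Let $\nu$ be the nilpotent endomorphism $F\to\OO_E\to F$. Then $\iota^2=1+\lambda\nu$ for a scalar $\lambda$. Since $\iota$ commutes with $\iota^2$ and anticommutes with $\nu$, we have $\lambda=0$.

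Let
\[
V'=\Spec_S\Sym\bigl(H\oplus(H\otimes\pi_2^*F)\bigr),\qquad A'=H^0(V',\OO_{V'}).
\]
As in Section 1, $A'$ is a normal graded domain of finite type, now of dimension $5$, and $V'\to\Spec A'$ contracts the zero section. Let $t$ be the fibre coordinate of the summand $H$, and let $J'$ be the ideal generated by $H^0(S,H)t$. The complement of $V(J')$ is $U'=\{t\neq0\}$.

The group $G=(\ZZ/2)^2$ acts on $S$ by inversion of the two factors, preserving the divisor which defines $H$. Using $\iota$ for the second generator, we lift the action to $V'$. Put $A=(A')^G$ and $J=J'\cap A$. Since $V(J')$ is $G$-stable, $JA'$ and $J'$ have the same radical. Thus
\[
H^2_J(A)=H^1(U',\OO_{U'})^G
=\bigoplus_{k\in\ZZ,\ r\ge0}H^1(S,H^k\otimes\pi_2^*\Sym^rF)^G.
\]
The terms with $k\neq0$ vanish by (\ref{kunneth}) and the filtration of $\Sym^rF$. For $k=0$, the cohomology group is
\[
\bigl(H^1(E,\OO_E)\otimes H^0(E,\Sym^rF)\bigr)\oplus H^1(E,\Sym^rF).
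\]
Both summands are $G$-stable. The first generator of $G$ acts by $-1$ on the first summand, and the second generator acts by $-1$ on the second. Hence $H^2_J(A)=0$.

We pass to the analytic category. Write $E=\CC^*/q^{\ZZ}$ with $0<|q|<1$, and let $T=\Spec_E\Sym F$. Then
\[
T\cong(\CC^*\times\CC^2)/\langle\phi\rangle,\qquad \phi(w,x,y)=(qw,\,x+y,\,y).
\]
Indeed, the right side comes from a self-extension of $\OO_E$, which is nonsplit because $g(qw)-g(w)=1$ has no holomorphic solution on $\CC^*$. In these coordinates $\iota$ has the form
\[
(w,x,y)\longmapsto(w^{-1},\,x+\mu y,\,-y)
\]
for a constant $\mu$. As $\CC^*\times\CC^2$ is Stein,
\[
H^1(T,\OO_T)=\OO(\CC^*\times\CC^2)\big/\{g\circ\phi-g\}.
\]

Let $\xi$ be the class of $we^x$. The class $\iota^*\xi$ is represented by $w^{-1}$ times an entire function of $x$ and $y$. Suppose that the invariant class $\zeta=\xi+\iota^*\xi$ is zero. Taking the coefficient of $w$ in the Laurent expansion, we obtain an entire function $g_1$ with
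\[
q\,g_1(x+y,y)-g_1(x,y)=e^x.
\]
On the homogeneous polynomials of each degree, the operator on the left is $q-1$ plus a nilpotent operator. So the equation has only one formal solution, namely
\[
g_1=\frac{e^x}{qe^y-1}.
\]
This function is not entire. Therefore $\zeta\neq0$.

Division by $t$ defines a $G$-equivariant map $U'\to E\times T$. Let $U'_\varepsilon\subset U'$ be the set of points of norm less than $\varepsilon$ for a $G$-invariant hermitian metric on $V'$. The fibres of the restriction $\psi\colon U'_\varepsilon\to E\times T$ are punctured discs. Averaging over rotations of these discs splits the inclusion $\OO_{E\times T}\to\psi_*\OO_{U'_\varepsilon}$. Also, the projection $E\times T\to T$ has a section. Together with the Leray spectral sequence, this shows that the maps
\[
H^1(T,\OO)\to H^1(E\times T,\OO)\to H^1(E\times T,\psi_*\OO)\to H^1(U'_\varepsilon,\OO)
\]
are injective for every $\varepsilon>0$. So $\zeta$ gives a nonzero element of
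\[
\varinjlim_{\varepsilon\to0}H^1(U'_\varepsilon,\OO)^G,
\]
which is the stalk of $\HH^2_{V(J)}(\OO_{Y^{\an}})$ at the vertex.
\end{proof}

\end{document}
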